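\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathbf T}
\newcommand{\Ui}{{\mathbf U}^\imath}
\newcommand{\Uh}{\widehat{\mathbf U}^\imath}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\bar 0}
\newcommand{\odd}{\bar 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\al}{\alpha}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

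\begin{document}

\title[Largeness of the $\imath${}quantum groups]{Largeness of the $\imath${}quantum groups of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an algebra ``large'' if it maps onto a full matrix algebra over the free algebra in two variables. We prove that a split $\imath${}quantum group of symmetric Kac-Moody type is large if and only if its type is indefinite. At $q=1$ we prove the same for all symmetrizable types. The construction rests on a reduction of the $\imath${}Serre relations to binomial relations. Consequently, in these indefinite types, every finitely generated algebra is Morita equivalent to a quotient of the $\imath${}quantum group.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\g$ be the Kac-Moody algebra of an indecomposable symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$, and let $\kk$ be the fixed point subalgebra of its Chevalley involution. The split $\imath${}quantum group $\Ui$ of Letzter and Kolb \cite{Le99, Ko14}, also called a generalized $q$-Onsager algebra \cite{BaB10}, is a $q$-deformation of $U(\kk)$. By a theorem of Chen, Lu and Wang \cite{CLW21}, it has generators $B_i$ $(i\in I)$ subject to the $\imath${}Serre relations
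\begin{equation}\label{eq:iSerre}
\sum_{n=0}^{1-a_{ij}} (-1)^n B_{i,\overline{a_{ij}}+\overline p}^{(n)}\,B_j\,B_{i,\overline p}^{(1-a_{ij}-n)}=0 \qquad (i\neq j).
\end{equation}
Presentations of $\kk$ itself were given in \cite{Be89, St20}.

A basic problem is to describe the finite-dimensional simple $\Ui$-modules; cf. \cite{Wa23}. In finite and affine types one looks for a classification, and there are results of this kind in \cite{IK05, IT10, Wat21}.

In indefinite type the derived algebra of $\g$ acts trivially on every finite-dimensional $\g$-module. It was therefore unexpected when supergravity produced finite-dimensional spinor modules over $\kk$ in type $E_{10}$ \cite{dBHP06, DKN06}. These were extended in \cite{KN13, HKL15}, and the account \cite{LK24} lists four elementary modules. The need for a systematic representation theory of $\kk$ in indefinite type is stressed in \cite{KKLN22}.

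\subsection{}

We show that this representation theory, and its quantum version, contain that of every finitely generated algebra. We work over an algebraically closed field $\K$ of characteristic $0$, and $q\in\K$ is either transcendental over $\mathbb Q$ or equal to $1$. Let $\F=\K\langle x,y\rangle$ be the free algebra. An algebra is called \emph{large} if it has $M_N(\F)$ as a quotient for some $N\ge1$.

Our main result, Theorem~\ref{thm:main}, states that
\[
\Ui \text{ is large}\quad\Longleftrightarrow\quad A\text{ is of indefinite type},
\]
for all symmetric $A$ when $q$ is transcendental, and for all symmetrizable $A$ when $q=1$. No bound on the Cartan integers is imposed. The terminology is taken from group theory, and the theorem may be compared with the largeness of the Coxeter groups which are not virtually abelian \cite{MV00}.

As a consequence, in these indefinite types the simple modules occur in families whose number of parameters grows quadratically with the dimension. A classification of them would include one of all irreducible pairs of matrices up to conjugation; see Corollary~\ref{cor:univ}. The same holds for many quasi-split $\imath${}quantum groups; see Corollary~\ref{cor:qs}. We do not settle the case of a general nonsymmetric $A$ with $q$ transcendental.

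\subsection{}

The proof for symmetric $A$ has three steps. First, we allow $B_i$ only the eigenvalues $0,\pm1,\pm[2]$. Then at most two terms of \eqref{eq:iSerre} survive, and we are led to an algebra $\T_d$ with binomial relations, where $d=[2]$. Secondly, at the special value $d=-2$ we build a $\T_d$-module from the symmetric tensors of degree at most $2$ on the reflection representation of the Weyl group, and we modify it by operators of rank one which depend on $x$ and $y$. Thirdly, we pass from $d=-2$ to any $d\neq0$. As $\Ui$ is only a coideal subalgebra, its modules cannot be tensored with each other, but the binomial relations provide a substitute for the tensor product.

Nonsymmetric $A$ needs a different construction. At $q=1$ we show that any suitably normalized invariant form on $\kk$, with values in $\F$, defines a module which imitates $\g/\kk$. Enough forms are then obtained by unfolding $A$ to a simply-laced graph.

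\subsection{}

Several ingredients are borrowed. The use of the reflection representation and its symmetric square to construct $\kk$-modules goes back to \cite{KN13, LK24}. The algebra $\T_d$ was suggested by the case $N=4$ of Wenzl's duality between $U'_q(\mathfrak{so}_n)$ and spinors for $O(N)$ \cite{We20}. The relations \eqref{eq:Brauer} are among those of the Brauer algebras of simply-laced type, and Lemma~\ref{lem:iso} is a mod $2$ variant of the action of these algebras on admissible sets of roots \cite{CFW09}. Our odd walks are the moves of Reeder's puzzle \cite{Re05}. The modification in Section~\ref{sec:bend} is in the spirit of bending \cite{JM87}, and Appendix~\ref{sec:app} uses Hankel matrices as in \cite{Sch61}.

\subsection{}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} states the main theorem and deduces it from five propositions. The algebra $\T_d$ and the change of its parameter are studied in Section~\ref{sec:binom}, and the module over $\F$ is constructed in Section~\ref{sec:bend}. Section~\ref{sec:nonsym} treats the nonsymmetric types. Two general criteria for largeness are proved in Appendix~\ref{sec:app}.

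\section{The preliminaries}\label{sec:prelim}

\subsection{The Weyl group}

Choose positive integers $\epsilon_i$ with $\epsilon_ia_{ij}=\epsilon_ja_{ji}$, taking $\epsilon_i=1$ if $A$ is symmetric. The root lattice $Q=\bigoplus_i\Z\al_i$ carries the form $(\al_i,\al_j)=\epsilon_ia_{ij}$ and an action of the Weyl group $W=\langle s_i\rangle$. Put $\Lambda=Q/2Q$, and let $H$ be the quotient of $Q\otimes\K$ by the radical of the form. The images of a root in $\Lambda$ and in $H$ are denoted by the same letter as the root.

\begin{lem}\label{lem:dense}
Let $A$ be of indefinite type.
\begin{enumerate}
\item The $W$-module $H$ is simple, and the image of $W$ in $O(H)$ is infinite. In particular $\dim H\ge2$.
\item For every subgroup of finite index in $W$, the Zariski closure of its image contains $SO(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
This is known; we include a proof, following \cite{Hu24} for $\bigwedge^2H$.

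(1) A nonzero submodule contains some $\al_i$, and hence all of them, as $A$ is indecomposable. By \cite[Theorem 4.3]{Kac90} there is $\gamma\in Q$ with positive coefficients such that $(\gamma,\al_i)<0$ for all $i$. For $w\in W$, the element $w\gamma-\gamma$ is a sum of simple roots, so $(\gamma,w\gamma)$ is a negative integer. If the image of $W$ were finite, the sum of $w\gamma$ over this image would thus be a nonzero invariant vector of $H$. There is no such vector.

(2) The Lie algebra of the closure is a nonzero $W$-submodule of $\mathfrak{so}(H)\cong\bigwedge^2H$. By Chevalley's theorem on tensor products, $\bigwedge^2H$ is semisimple, so it suffices to show that each $W$-endomorphism of it is a scalar. Choose a connected subset $J\subset I$ such that the $\al_a$ $(a\in J)$ form a basis of $H$. This can be done one vertex at a time: by (1), a nonzero proper subspace is not orthogonal to all simple roots outside it. For $a\ne b$ in $J$, the joint $(-1)$-eigenspace of $s_a,s_b$ is spanned by $\al_a\wedge\al_b$, so the endomorphism multiplies this vector by a scalar $\lambda_{ab}$. For a third element $c\in J$,
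\[
(1-s_c)(\al_a\wedge\al_b)=a_{ca}\,\al_c\wedge\al_b+a_{cb}\,\al_a\wedge\al_c .
\]
So $\lambda_{ab}=\lambda_{cb}$ if $a_{ca}\neq0$. As $J$ is connected, all $\lambda_{ab}$ agree.
\end{proof}

\subsection{The $\imath${}quantum group $\Ui$}

Put $q_i=q^{\epsilon_i}$, and let $[n]_i$ denote the $q_i$-integers; we write $[n]$ when $A$ is symmetric. For $\eta\in\{0,1\}$, the $\imath${}divided powers are
\begin{align*}
B_{i,\odd}^{(2k+\eta)}&=\frac{B_i^\eta}{[2k+\eta]_i!}\prod_{l=1}^k\big(B_i^2-[2l-1]_i^2\big),\\
B_{i,\ev}^{(2k+\eta)}&=\frac{B_i^\eta}{[2k+\eta]_i!}\prod_{l=1}^k\big(B_i^2-[2l-2+2\eta]_i^2\big).
\end{align*}
Let $\Ui$ be the $\K$-algebra with generators $B_i$ and relations \eqref{eq:iSerre}. We use the following results of \cite[\S3]{CLW21}. The left-hand side of \eqref{eq:iSerre}, as a noncommutative polynomial, is independent of $\overline p\in\Z_2$. For transcendental $q$, the split $\imath${}quantum group with any parameters becomes isomorphic to $\Ui$ over $\K$. For $q=1$ we have $\Ui=U(\kk)$ with $B_i=e_i+f_i$. Here we take $\kk=\g^\theta$, where $\theta$ is the conjugate of the Chevalley involution which exchanges $e_i$ and $f_i$.

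The algebra $\Ui$ is $\Lambda$-graded with $\deg B_i=\al_i$. Let $\Uh$ be obtained from it by adjoining orthogonal idempotents $\one_\mu$ $(\mu\in\Lambda)$ such that
\begin{equation}\label{eq:idem}
\sum_\mu\one_\mu=1,\qquad B_i\one_\mu=\one_{\mu+\al_i}B_i .
\end{equation}
Thus $\Uh$-modules are $\Lambda$-graded $\Ui$-modules, and $\Uh$ is the skew group algebra $\Ui\rtimes\{\pm1\}^I$ for the action by changes of signs of the $B_i$.

\section{Largeness of $\Ui$ and a binomial algebra}\label{sec:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume that $A$ is symmetric or that $q=1$. The following are equivalent:
\begin{enumerate}
\item $A$ is of indefinite type;
\item there is a surjective homomorphism $\Ui\to M_N(\K\langle x,y\rangle)$ for some $N\ge1$;
\item $\Ui$ has exponential growth.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{subsec:proof}. We note first that if $R$ is generated by $r_2,\dots,r_m$, then
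\begin{equation}\label{eq:onto}
\F\ \text{ maps onto }\ M_m(R).
\end{equation}
Indeed, send $x$ to a diagonal matrix with distinct entries in $\K$, and $y$ to $\sum_{k\ge2}(E_{1k}+E_{k1}+r_kE_{kk})$.

\begin{cor}\label{cor:univ}
Let $A$ be of indefinite type, and assume that $A$ is symmetric or that $q=1$.
\begin{enumerate}
\item For every finitely generated $\K$-algebra $R$, some $M_n(R)$ is a quotient of $\Ui$. Hence the category of $R$-modules is equivalent to a full subcategory of $\Ui$-modules closed under subquotients.
\item For every $m\ge1$, there is an $(m^2+1)$-parameter family of pairwise nonisomorphic simple $\Ui$-modules of dimension $Nm$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{eq:onto}. For (2), the conjugacy classes of irreducible pairs of $m\times m$ matrices form a variety of dimension $m^2+1$.
\end{proof}

\begin{cor}\label{cor:qs}
Let $q$ be transcendental, and consider over $\K$ a quasi-split $\imath${}quantum group of any symmetrizable type, with diagram involution $\tau$. Let $J$ be a set of $\tau$-fixed vertices such that $(a_{ij})_{i,j\in J}$ is indecomposable, symmetric and indefinite. Suppose that $a_{kj}$ is even whenever $j\in J$ and $k=\tau k\notin J$. Then this $\imath${}quantum group is large.
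\end{cor}

\begin{proof}
In the presentation of \cite[Theorem 3.1]{CLW21}, put $K_\mu=1$, and $B_k=0$ for $k\notin J$. Every relation other than the $\imath${}Serre relations inside $J$ is then satisfied. For the $\imath${}Serre relation of a pair $(k,j)$ as in the statement, this is because $B_k$ divides $B^{(n)}_{k,\ev}$ for $n\geq1$. So the split $\imath${}quantum group of $J$ is a quotient.
\end{proof}

\subsection{Two criteria for largeness}

\begin{definition}
Let $\rho:R\to M_N(\F)$ be a homomorphism of algebras, $\bv$ a column and $\bff$ a row over $\F$. The map $\varphi:R\to\F$, $\varphi(r)=\bff\rho(r)\bv$, is a \emph{free coefficient} if $\varphi\neq0$ and for each $z\in\F$ there is $r_z\in R$ such that
\begin{equation}\label{eq:free}
\varphi(p'r_zp)=\varphi(p')\,z\,\varphi(p),\qquad\forall p,p'\in R.
\end{equation}
\end{definition}

Condition \eqref{eq:free} holds in particular when $\bv\F\bff\subset\rho(R)$. The next two propositions are proved in Appendix~\ref{sec:app}.

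\begin{prop}\label{prop:free}
An algebra which has a free coefficient is large.
\end{prop}

\begin{prop}\label{prop:descent}
If a skew group algebra $R\rtimes\{\pm1\}^n$ is large, then so is $R$.
\end{prop}

\subsection{The binomial algebra}

Let $A$ be symmetric. We call $i\in I$ \emph{even} or \emph{odd at $\mu\in\Lambda$} according to the parity of $(\al_i,\mu)$. For $d\in\K^\times$, let $\T_d$ be the algebra generated by the $B_i$ and orthogonal idempotents $\one_\mu$, subject to \eqref{eq:idem} and the relations below:
\begin{align}
B_i^2\one_\mu&=\one_\mu, &&\text{if $i$ is odd at }\mu;\label{R1}\\
B_i^3\one_\mu&=d^2B_i\one_\mu, &&\text{if $i$ is even at }\mu;\label{R2}\\
B_jB_i\one_\mu&=B_iB_j\one_\mu, &&\text{if }a_{ij}=0;\label{R3}\\
B_jB_i^2\one_\mu&=d\,B_iB_jB_i\one_\mu, &&\text{if $a_{ij}=-1$, $i$ even at }\mu;\label{R4}\\
B_i^2B_j\one_\mu&=d\,B_iB_jB_i\one_\mu, &&\text{if $a_{ij}=-1$, $i$ odd at }\mu;\label{R5}\\
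B_iB_jB_i^2\one_\mu&=B_i^2B_jB_i\one_\mu, &&\text{if $a_{ij}=-2$, $i$ even at }\mu.\label{R6}
\end{align}

\begin{lem}\label{lem:reduce}
The algebra $\T_{[2]}$ is a quotient of $\Uh$.
\end{lem}

\begin{proof}
Multiply the left-hand side of \eqref{eq:iSerre} on the right by $\one_\mu$, and take for $\overline p$ the parity of $i$ at $\mu$. The operator $B_i$ preserves the parity of $i$, and $B_j$ changes it by $a_{ij}$. So each $\imath${}divided power is applied in a degree where $i$ has the parity given by its subscript. By \eqref{R1}--\eqref{R2}, $B_{i,\odd}^{(n)}$ then vanishes for $n\ge2$, and $B_{i,\ev}^{(n)}$ vanishes for $n\ge3$. No term survives if $a_{ij}\le-3$, or if $a_{ij}=-2$ and $\overline p=\odd$. In the remaining cases two terms survive. Since $B_{i,\ev}^{(2)}=B_i^2/[2]$, they cancel by \eqref{R3}--\eqref{R6}.
\end{proof}

The following three propositions are proved in Sections~\ref{sec:binom}, \ref{sec:bend} and \ref{sec:nonsym}, respectively.

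\begin{prop}\label{prop:transfer}
Let $A$ be symmetric. If $\T_d$ is large for one $d\in\K^\times$, then it is large for all $d\in\K^\times$.
\end{prop}

\begin{prop}\label{prop:bend}
If $A$ is symmetric and indefinite, then $\T_{-2}$ is large.
\end{prop}

\begin{prop}\label{prop:nonsym}
If $A$ is nonsymmetric and indefinite, and $q=1$, then $\Uh$ is large.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Let $A$ be indefinite. Then $\Uh$ is large: for symmetric $A$ by Lemma~\ref{lem:reduce} and Propositions~\ref{prop:transfer}--\ref{prop:bend}, and otherwise by Proposition~\ref{prop:nonsym}. So $\Ui$ is large by Proposition~\ref{prop:descent}. Thus (1) implies (2), and clearly (2) implies (3).

Now let $A$ be of finite or affine type, and filter $\Ui$ by $\deg B_i=1$. The associated graded algebra is a quotient of the algebra defined by the $q$-Serre relations. The graded dimensions of the latter are at most their values at $q=1$, where it is $U(\mathfrak n^-)$ \cite[Theorem 9.11]{Kac90}. The components of $\mathfrak n^-$ of a given height have dimension at most a constant $c$. The coefficients of $\prod_{n\ge1}(1-t^n)^{-c}$ grow subexponentially, so (3) fails. \qed

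\section{Change of parameter in the binomial algebra}\label{sec:binom}

In this section $A$ is symmetric.

\subsection{Brauer systems}

A \emph{Brauer system} with parameter $d$ is a vector space $E$ with operators $r_i,u_i$ $(i\in I)$ such that $r_i^2=1$ and $u_i^2=du_i$, the operators $r_i,u_i$ commute with $r_j,u_j$ if $a_{ij}=0$, and
\begin{equation}\label{eq:Brauer}
u_ju_i=r_ir_ju_i,\qquad u_iu_j=u_ir_jr_i,\qquad\text{if }a_{ij}=-1 .
\end{equation}
Let $V(E)=\bigoplus_{\mu\in\Lambda}E_\mu$ be a sum of copies of $E$. Define $B_i:E_\mu\to E_{\mu+\al_i}$ to be $r_i$ if $i$ is odd at $\mu$, and $u_i$ if $i$ is even at $\mu$.

\begin{lem}\label{lem:VE}
$V(E)$ is a $\T_d$-module.
\end{lem}

\begin{proof}
The relations \eqref{R1}--\eqref{R3} are clear. In \eqref{R6} the parity of $j$ never changes, and the two sides are both $du_ir_ju_i$ or both $du_iu_ju_i$. For $a_{ij}=-1$, the two sides of \eqref{R4} or \eqref{R5}, divided by $d$, are as follows:
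\[
\begin{array}{c|cccc}
(i,j)\text{ at }\mu&(\text{even},\text{even})&(\text{even},\text{odd})&(\text{odd},\text{even})&(\text{odd},\text{odd})\\ \hline
\text{left}&u_ju_i&r_ju_i&u_iu_j&u_ir_j\\
\text{right}&r_ir_ju_i&r_iu_ju_i&u_ir_jr_i&u_iu_jr_i
\end{array}
\]
They agree by \eqref{eq:Brauer}.
\end{proof}

\begin{rem}\label{rem:shift}
Given $\chi\in\Z_2^I$, one may define the parity of $i$ at $\mu$ to be $\chi_i+(\al_i,\mu)$ instead. The proofs of Lemmas~\ref{lem:reduce} and \ref{lem:VE} are unchanged. So a Brauer system with parameter $[2]$ gives a $\Uh$-module $V_\chi(E)$ for each $\chi$.
\end{rem}

The form on $Q$ induces an alternating form on the $\mathbb F_2$-space $\Lambda$. Let $E^{\rm iso}$ be the vector space whose basis is the set of totally isotropic subspaces $L\subset\Lambda$. Define
\[
r_iL=s_i(L),\qquad
u_iL=\begin{cases} d\cdot L,&\text{if }\al_i\in L,\\ (L\cap\al_i^\perp)+\langle\al_i\rangle,&\text{if }\al_i\notin L.\end{cases}
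\]

\begin{lem}\label{lem:iso}
$E^{\rm iso}$ is a Brauer system with parameter $d$.
\end{lem}

\begin{proof}
Clearly $r_i^2=1$ and $u_i^2=du_i$. Also $wu_i=u_kw$ whenever $w\in W$ and $w\al_i=\al_k$.

Let $a_{ij}=0$ and $P=\langle\al_i,\al_j\rangle$. Then $u_iu_jL$ is $d^{\dim(L\cap P)}$ times the basis vector $(L\cap P^\perp)+P$, which is symmetric in $i$ and $j$.

Let $a_{ij}=-1$. If $\al_i\in L$, then $L=L'\oplus\langle\al_i\rangle$, where $L'=L\cap\al_j^\perp$ is orthogonal to both $\al_i$ and $\al_j$. Hence $u_jL=L'\oplus\langle\al_j\rangle=r_ir_jL$. This gives the first relation in \eqref{eq:Brauer}. Exchanging $i$ and $j$, we get $u_iu_j=r_jr_iu_j=u_ir_jr_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}

Let $\rho:\T_d\to M_N(\F)$ be surjective, and take $E^{\rm iso}$ with parameter $d'\in\K^\times$. We show that $\T_{dd'}$ has a free coefficient.

A \emph{path} is a word $m=B_{i_k}\cdots B_{i_1}\one_\mu$; a product of paths is a path or zero. Through $V(E^{\rm iso})$, a path defines an operator $\sigma(m)$ on $E^{\rm iso}$. It sends each basis vector $L$ to a nonzero multiple of a basis vector $m[L]$, and $L\subset L'$ implies $m[L]\subset m[L']$. Each of the relations \eqref{R1}--\eqref{R6} has the form $m=d^km'$. Therefore $m\mapsto\rho(m)\otimes\sigma(m)$ defines a representation $\rho'$ of $\T_{dd'}$ on $\F^N\otimes E^{\rm iso}$.

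Among the paths with $\rho(m)\neq0$ choose one, $m_0$, for which $L_0=m_0[0]$ has maximal dimension. Suppose that $m$ is a path with $\rho(m_0mm_0)\neq0$. Then $(m_0m)[L_0]=(m_0mm_0)[0]$ contains $m_0[0]$, so it equals $L_0$ by maximality. Thus
\[
\sigma(m_0m)L_0=\psi(m)L_0,\qquad\text{with }\psi(m)\in\K^\times .
\]
For all other paths put $\psi(m)=1$.

The ring $M_N(\F)$ is prime, so there are a column $\bv$ and a row $\bff$ with $\bff\rho(m_0mm_0)\bv\neq0$ for some path $m$. Let $L_0^*$ be the coordinate function of $L_0$. Consider the coefficient $\varphi$ of $\rho'$ given by the column $\rho(m_0)\bv\otimes L_0$ and the row $(\bff\otimes L_0^*)\rho'(m_0)$. On paths we have
\[
\varphi(m)=\psi(m)\,\bff\rho(m_0mm_0)\bv,
\]
so $\varphi\neq0$. Given $z\in\F$, write $\bv z\bff=\sum_mc_m\rho(m)$ with $c_m\in\K$, and put $r_z=\sum_mc_m\psi(m)^{-1}m_0mm_0$. For paths $p,p'$ we have $\psi(p'm_0mm_0p)=\psi(p')\psi(m)\psi(p)$ whenever $\rho(m_0p'm_0mm_0pm_0)\neq0$. Hence
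\[
\varphi(p'r_zp)=\psi(p')\psi(p)\,\bff\rho(m_0p'm_0)\,\bv z\bff\,\rho(m_0pm_0)\bv=\varphi(p')z\varphi(p).
\]
As the paths span $\T_{dd'}$, Proposition~\ref{prop:free} applies. \qed

\section{A module over the free algebra}\label{sec:bend}

In this section $A$ is symmetric and indefinite, and $d=-2$.

\subsection{Tensors of degree at most $2$}

Let $S\subset\operatorname{Sym}^2H$ be the orthogonal complement of the invariant tensor. The $O(H)$-modules $\K$, $H$, $S$ are simple and pairwise nonisomorphic. Their orthogonal sum
\[
E=\K\oplus H\oplus S
\]
carries a nondegenerate invariant symmetric form $\langle\,,\rangle$. Put $r_i=s_i$ and $u_i=s_i-1$. Then $E$ is a Brauer system with parameter $-2$. Indeed, each relation in \eqref{eq:Brauer} says that $\sum\operatorname{sgn}(w)w=0$, summed over $\langle s_i,s_j\rangle\cong\mathfrak S_3$. This holds on $E$, since an anti-invariant element of $\operatorname{Sym}H$ is divisible by $\al_i\al_j(\al_i+\al_j)$.

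For a real root $\gamma$, put $\gamma^{[0]}=1\in\K$ and $\gamma^{[1]}=\gamma/\sqrt2\in H$. Let $\gamma^{[2]}$ be the projection of $\gamma^2$ to $S$, multiplied by a fixed scalar so that it has norm $1$. Then $\langle\gamma^{[m]},\gamma^{[m]}\rangle=1$ and $w\gamma^{[m]}=(w\gamma)^{[m]}$ for $m=0,1,2$. We write $\ket v\bra{v'}$ for the operator $\langle v',\cdot\rangle v$, and $u_i^S$ for the component of $u_i$ on $S$. So $u_i=u_i^S-2\ket{\al_i^{[1]}}\bra{\al_i^{[1]}}$. For $c=(c_0,c_1,c_2)\in\K^3$ define
\[
D_i(c)=u_i^S-2\sum_{m}c_m\ket{\al_i^{[m]}}\bra{\al_i^{[1]}},\qquad
C_i(c)=u_i^S-2\sum_{m}c_m\ket{\al_i^{[1]}}\bra{\al_i^{[m]}} .
\]

\begin{lem}\label{lem:CD}
For fixed $c$, the operators $D_i=D_i(c)$ and $C_i=C_i(c)$ satisfy
\begin{align*}
D_iu_i&=-2D_i, & u_iC_i&=-2C_i;\\
u_jD_i&=u_ju_i, & C_iu_j&=u_iu_j, &&\text{if }a_{ij}=0;\\
D_ju_i&=s_is_jD_i, & u_iC_j&=C_is_js_i, &&\text{if }a_{ij}=-1;\\
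u_iD_ju_i&=u_iu_jD_i, & u_iC_ju_i&=C_iu_ju_i, &&\text{if }a_{ij}=-2.
\end{align*}
\end{lem}

\begin{proof}
The second column is adjoint to the first. In the first, the terms which come from $u^S$ agree because $S$ is a Brauer system, so we compare the terms of rank one. The first line follows from $u_i\al_i=-2\al_i$, the second from $s_j\al_i=\al_i$, and the third from $u_i\al_j=\al_i$ and $s_is_j\al_i=\al_j$. In the last line $u_i\al_j=2\al_i$, and we need
\[
u_iu_j\al_i^{[m]}=2u_i\al_j^{[m]}.
\]
This is immediate for $m=0,1$. For $m=2$, note that $\delta=\al_i+\al_j$ is fixed by $s_i$ and $s_j$. We find $u_i(\al_j^2)=4\al_i\delta$ and $u_iu_j(\al_i^2)=u_i(4\al_j\delta)=8\al_i\delta$.
\end{proof}

\subsection{The modified action}

The identities of Lemma~\ref{lem:CD} have degree at most $1$ in $c$, so they remain valid on $E\otimes\F$ for $c\in\F^3$. From now on we take
\[
D_i=D_i(1,1,1),\qquad C_i=C_i(x,\,1-x-y,\,y).
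\]
A direct multiplication gives
\begin{equation}\label{eq:CD}
C_iD_i=u_i^2=-2u_i;\qquad D_jC_i=u_ju_i\quad\text{if }a_{ij}=0 .
\end{equation}
Let $V=V(E)\otimes\F$, with the action of each $B_i$ changed in exactly two degrees: it is $D_i$ from $V_0$ to $V_{\al_i}$, and $C_i$ from $V_{\al_i}$ to $V_0$.

\begin{lem}\label{lem:module}
$V$ is a $\T_{-2}$-module.
\end{lem}

\begin{proof}
The relation \eqref{R1} is not affected, and \eqref{R2} follows from \eqref{eq:CD} and the first line of Lemma~\ref{lem:CD}. A relation for a pair $(i,j)$ is affected only when $\mu\in\{0,\al_i,\al_j,\al_i+\al_j\}$. If $a_{ij}=0$, both sides of \eqref{R3} equal $u_iu_j$ in these four degrees, by Lemma~\ref{lem:CD} and \eqref{eq:CD}. The two sides of the other relations are as follows:
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{a_{ij}=-1}&\multicolumn{2}{c}{a_{ij}=-2}\\
\mu&\text{left}&\text{right}&\text{left}&\text{right}\\ \hline
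0&-2D_ju_i&-2s_is_jD_i&-2u_iD_ju_i&-2u_iu_jD_i\\
\al_i&s_jD_iC_i&-2s_iD_jC_i&u_iu_jD_iC_i&-2u_iD_jC_i\\
\al_j&-2u_iC_j&-2C_is_js_i&-2D_iC_ju_i&D_iC_iu_ju_i\\
\al_i+\al_j&D_iC_is_j&-2D_iC_js_i&-2C_iu_ju_i&-2u_iC_ju_i
\end{array}
\]
They agree by Lemma~\ref{lem:CD}, after we replace $-2C_i$ by $u_iC_i$, or $-2D_i$ by $D_iu_i$, in the entries which contain both $C$ and $D$.
\end{proof}

Let $\mathcal B$ denote the image of $\T_{-2}$ in $\End_\F(V)$.

\subsection{Odd walks and walls}

In $\Lambda$ we have $s_i\mu=\mu+\al_i$ if $i$ is odd at $\mu$, and $s_i\mu=\mu$ otherwise. An \emph{odd walk from $\mu$} is an element $w=s_{i_r}\cdots s_{i_1}$ such that each $i_l$ is odd at $s_{i_{l-1}}\cdots s_{i_1}\mu$. In this case $B_{i_r}\cdots B_{i_1}$ acts from $V_\mu$ to $V_{w\mu}$ as $w$, and $w^{-1}$ is an odd walk from $w\mu$. A \emph{wall of $\mu$} is a root $w^{-1}\al_k$, where $w$ is an odd walk from $\mu$ and $k$ is even at $w\mu$. Let $W_\mu$ be the group generated by the reflections in the walls of $\mu$; it fixes $\mu$.

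\begin{lem}\label{lem:walls}
\begin{enumerate}
\item Every element of $W$ has the form $wt$, where $w$ is an odd walk from $\mu$ and $t\in W_\mu$.
\item If $(\mu,\mu)\equiv0\pmod4$, then $\one_\mu\mathcal B\one_\mu$ contains $\End_\K(H)$ and $\End_\K(S)$, extended by zero on the other summands of $E$.
\item For $j\in I$ there are an odd walk $w$ from $\al_j$ and a vertex $k$, even at $w\al_j$, such that the root $\gamma=w\al_j$ satisfies $s_k\gamma\neq\pm\gamma$ in $H$ and $(\gamma,\al_k)\notin\{0,2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on the length. If $k$ is odd at $w\mu$, then $s_kw$ is an odd walk. Otherwise $s_kwt=w(w^{-1}s_kw)t$, and $w^{-1}s_kw\in W_\mu$.

(2) The residue of $(\mu,\mu)$ modulo $4$ is well defined and $W$-invariant, so the orbit $W\mu$ contains no $\al_k$. Hence $1-\frac12B_k^2$ acts as $s_k$ on $V_\nu$ whenever $\nu\in W\mu$ and $k$ is even at $\nu$; for $\nu=0$ this uses \eqref{eq:CD}. So $\one_\mu\mathcal B\one_\mu$ contains the action of $W_\mu$, and by (1) it contains the action of the whole stabilizer of $\mu$. This subgroup has finite index in $W$. If $\dim H\geq3$, then $\K,H,S$ are nonisomorphic simple $SO(H)$-modules, and we are done by Lemma~\ref{lem:dense} and the density theorem.

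The same argument applies to $O(H)$ when $\dim H=2$, provided the stabilizer contains a reflection. In this case $|I|=2$. Indeed, the form is Lorentzian, so it has rank $2$ on $Q\otimes\mathbb R$ with a timelike vector having negative product with every $\al_i$; two simple roots on the same branch of the hyperbola of norm $2$ would have positive product. If both vertices are odd at $\mu$, then $a_{12}$ is odd and $\mu=\al_1+\al_2$, so $(\mu,\mu)\equiv2\pmod4$. Hence some $s_k$ fixes $\mu$.

(3) Put $\mu=\al_j$. Let $\beta$ be a real root with $(\beta,\mu)$ even, and write $\beta=(wt)^{-1}\al_k$ as in (1). Then $t\beta$ is a wall, so $s_\beta\in W_\mu$. By Lemma~\ref{lem:dense}, the stabilizer of $\mu$ contains an element $g$ with $(g\al_j,\al_j)\notin\{0,\pm2\}$. Taking $\beta=g\al_j$, we see that $W_\mu$ does not preserve the line $\K\al_j\subset H$. So the reflection in some wall $w^{-1}\al_k$ does not preserve it. This means $s_k\gamma\neq\pm\gamma$, and in particular $(\gamma,\al_k)\neq0$.

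The reflection $s_i$ changes the sign of $\pm\al_i$ only. Hence an odd walk from $\nu$ preserves the positivity of every root which has even product with $\nu$. So $\gamma$ is positive, and so is $s_k\gamma$, as $\gamma\neq\al_k$. If $(\gamma,\al_k)=2$, then $\al_j=w^{-1}(s_k\gamma)+2w^{-1}\al_k$ is a sum of three positive roots, which is absurd.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bend}}

Fix $h\in H$ with $\langle h,h\rangle=1$, and consider the subalgebra
\[
\mathcal Y=\{z\in\F\mid z\,\ket h\bra h\,\one_0\in\mathcal B\}
\]
of $\F$. It contains $\K$ by Lemma~\ref{lem:walls}(2) for $\mu=0$. By Proposition~\ref{prop:free} it is enough to show that $x,y\in\mathcal Y$. Put
\[
v_i=\al_i^{[0]}+\al_i^{[1]}+\al_i^{[2]},\qquad
\xi_i=x\bra{\al_i^{[0]}}+(1-x-y)\bra{\al_i^{[1]}}+y\bra{\al_i^{[2]}}.
\]
Composing $D_i$ and $C_i$ with elements of $\End_\K(H)\one_0$, we see that $\mathcal B$ contains $\ket{v_i}\bra h:V_0\to V_{\al_i}$ and $\ket h\,\xi_i:V_{\al_i}\to V_0$. Therefore
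\begin{equation}\label{eq:Y}
\xi_l(Tv_i)\in\mathcal Y,\qquad\forall\,T\in\one_{\al_l}\mathcal B\one_{\al_i}.
\end{equation}
Take $j,w,k,\gamma$ as in Lemma~\ref{lem:walls}(3), and put $t=\frac12(\gamma,\al_k)\in\Z\setminus\{0,1\}$. The class $\nu=\gamma+\al_k\in\Lambda$ satisfies $(\nu,\nu)\equiv0\pmod4$, so $\End_\K(S)\one_\nu\subset\mathcal B$. For $P\in\End_\K(S)$ we have $PC_k=Pu_k$ and $D_kP=u_kP$. Hence the operator $T=w^{-1}B_kPB_kw$ on $V_{\al_j}$ equals $w^{-1}u_kPu_kw$, whether or not $\nu=0$, and
\[
\xi_j(Tv_j)=y\,\langle u_k\gamma^{[2]},Pu_k\gamma^{[2]}\rangle .
\]
Since $s_k\gamma\neq\pm\gamma$, we have $u_k\gamma^{[2]}\neq0$. A suitable choice of $P$ gives $y\in\mathcal Y$.

If $\nu\neq0$, we apply \eqref{eq:Y} to $T=w^{-1}B_k^2w=w^{-1}u_k^2w$ and get $4t^2(1-x-y)\in\mathcal Y+\K y$. If $\nu=0$, we apply it to $T=w:V_{\al_j}\to V_{\al_k}$ and get $x+t(1-x-y)\in\mathcal Y+\K y$. As $t\neq0,1$, in both cases $x\in\mathcal Y$. \qed

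\section{Invariant forms and the nonsymmetric types}\label{sec:nonsym}

In this section $q=1$, and $A$ is nonsymmetric and indefinite.

\subsection{Modules from invariant forms}

The Lie algebra $\kk$ is $\Lambda$-graded. An invariant bilinear form $\beta:\kk\times\kk\to\F$ is called \emph{normalized} if distinct homogeneous components are orthogonal and $\beta(B_i,B_i)=\epsilon_i^{-1}$ for all $i$.

\begin{lem}\label{lem:surgery}
Let $\beta$ be normalized. The formulas
\begin{equation}\label{eq:surgery}
B_i\cdot h=-(\al_i,h)B_i,\qquad B_i\cdot b=[B_i,b]-2\beta(B_i,b)\,\al_i\qquad(h\in H,\ b\in\kk)
\end{equation}
make $(H\oplus\kk)\otimes\F$ a $\Uh$-module, with $H$ in degree $0$.
\end{lem}

\begin{proof}
First let $\beta$ be one half of the standard invariant form of $\g$; it is normalized, and nondegenerate on $\kk$. Identify the $(-1)$-eigenspace of $\theta$ on $[\g,\g]$, modulo the center, with $H\oplus\kk$ by $h_i\mapsto\epsilon_i^{-1}\al_i$ and $e-\theta e\mapsto e+\theta e$, for $e\in\mathfrak n^+$. Then \eqref{eq:surgery} is the adjoint action. Indeed, $[B_i,e]\in\mathfrak n^+$ for a root vector $e$ of positive weight other than $\al_i$, while $[B_i,e_i-f_i]=-2h_i$ and $[B_i,h]=-\al_i(h)(e_i-f_i)$.

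For general $\beta$, write the operator $B_i$ as $X_i+Y_i+Z_i$, where $X_i=\ad B_i$ acts on $\kk$, $Y_i$ maps $H$ to $\kk$, and $Z_i$ maps $\kk$ to $H$. Expand accordingly the left-hand side $\mathcal R$ of \eqref{eq:iSerre}, each word of which contains $B_j$ exactly once. Consider in a term of this expansion a factor $ZX\cdots XY:H\to H$. If one of its indices is $j$, it is zero because of the grading. Otherwise it is $Z_iX_i^nY_i$, which is zero for $n>0$ and is fixed by the normalization for $n=0$. So such factors are independent of $\beta$, and hence so is $\mathcal R|_H$. Thus $\mathcal R|_H=0$.

On $\kk$, the terms made of $X$ alone cancel, since $\kk$ is a module. Any other term depends on $\beta$ only through the first $Z$ which is applied. By invariance of $\beta$, we obtain $\mathcal Rb=\sum_s\beta(b_s,b)v_s$, with $b_s\in\kk$ and $v_s\in H\oplus\kk$ independent of $\beta$. This vanishes for one nondegenerate form, so $\sum_sb_s\otimes v_s=0$, and $\mathcal Rb=0$ for all $\beta$.
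\end{proof}

\subsection{Unfolding}

Let $M$ be a sufficiently divisible positive integer, and take disjoint sets $O_i$ of size $M/\epsilon_i$. Whenever $a_{ij}<0$, join $O_i$ and $O_j$ by a disjoint union of complete bipartite graphs, so that each vertex of $O_j$ has $|a_{ij}|$ neighbors in $O_i$, and each vertex of $O_i$ has $|a_{ji}|$ neighbors in $O_j$. This gives a simple graph $\widetilde I$. The objects attached to its simply-laced Cartan matrix carry a tilde. There is a homomorphism $[\g,\g]\to\widetilde\g$ with $e_i\mapsto\sum_{a\in O_i}e_a$ and $f_i\mapsto\sum_{a\in O_i}f_a$. It restricts to $\kk\to\widetilde\kk$, $B_i\mapsto\sum_{a\in O_i}B_a$.

For a quotient group $G$ of $\widetilde W$, the space $\K[G]$ with $r_a=s_a$ and $u_a=0$ is a Brauer system. By Remark~\ref{rem:shift} we get a $\widetilde\kk$-module $\bigoplus_\chi V_\chi(\K[G])$. Let $\pi_G$ be its pullback to $\kk$; it is $\Lambda$-graded. In the evident basis, $\pi_G(B_i)$ is a symmetric matrix with nonnegative integer entries.

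\begin{lem}\label{lem:infinite}
The Lie algebra $\pi_{\widetilde W}(\kk)$ is infinite-dimensional.
\end{lem}

\begin{proof}
Let $\Delta$ be a component of $\widetilde I$. Choose positive numbers $c_i$ with $\sum_ic_ia_{ij}<0$ for all $j$. Giving each vertex of $O_i$ the weight $c_i$, we see that $\Delta$ is of indefinite type. It is not of type $E_n$, $n\geq10$. Indeed, if $\Delta$ is a tree, any two of its vertices in the same $O_i$ are conjugate under an automorphism. These trees have no nontrivial automorphism, so all $|a_{ij}|$, $i\neq j$, would be at most $1$, and $A$ would be symmetric. Hence $\Delta$ has an induced affine subdiagram of type $A_n^{(1)}$, $D_n^{(1)}$, $E_6^{(1)}$ or $E_7^{(1)}$.

A minuscule weight of the underlying finite type gives a weight $\lambda$ of level $0$ for this subdiagram, whose values on the real coroots lie in $\{0,\pm1\}$ and are not all zero. Each Weyl conjugate of $\lambda$ takes the value $1$ on some simple coroot. Reflecting repeatedly in such coroots, we obtain pairwise distinct weights $\lambda,\ \lambda-\al_{a_1},\ \lambda-\al_{a_1}-\al_{a_2},\dots$. Choose $\chi$ which agrees with $\lambda$ modulo $2$ on the subdiagram. Then the operators $B_{a_k}\cdots B_{a_1}$ send a basis vector of degree $0$ in $V_\chi(\K[\widetilde W])$ to infinitely many distinct basis vectors. As all matrix entries are nonnegative, the associative algebra generated by the $\pi_{\widetilde W}(B_i)$ is infinite-dimensional.

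On the other hand, these operators are diagonalizable with finitely many integer eigenvalues. Their conjugates under the group generated by the operators $t^{B_j}$, $t\in\K^\times$, span $\pi_{\widetilde W}(\kk)$, because their span is stable under each $\ad B_j$. So this Lie algebra has a basis of algebraic operators. If it were finite-dimensional, then so would be the associative algebra, by the PBW theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nonsym}}

For finite $G$, let $\beta_G$ be the trace form of $\pi_G$. The operator $B_a^2$ is a projection whose rank is half the dimension of the module, and $B_aB_{a'}$ is traceless for $a\neq a'$. So $\beta_G(B_i,B_i)$ is proportional to $|O_i|$, and a multiple of $\beta_G$ is normalized. The radical of $\beta_G$ is $\ker\pi_G$, since $\pi_G(\kk)$ is defined over $\mathbb Q$ and closed under transposition. The group $\widetilde W$ is residually finite, so the intersection of these radicals is $\ker\pi_{\widetilde W}$. By Lemma~\ref{lem:infinite}, the forms $\beta_G$ therefore span an infinite-dimensional space.

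In this space choose a normalized form $\beta_0$, and linearly independent forms $\beta_1,\beta_2$ which vanish on all $(B_i,B_i)$. Let $\pi$ be the direct sum of the finitely many $\pi_G$ involved, and put $\overline\kk=\pi(\kk)$. Lemma~\ref{lem:surgery}, applied to $\beta=\beta_0+x\beta_1+y\beta_2$, gives a $\Uh$-module $V=(H\oplus\overline\kk)\otimes\F$. Let $\mathcal B$ be the image of $\Uh$ in $\End_\F(V)$.

On the degree $0$ part $H\oplus\overline\kk_0$, the operator $B_i^2$ acts as $2(1-s_i)\oplus(\ad B_i)^2$. The eigenvalues of $\ad B_i$ on $\overline\kk_0\oplus\overline\kk_{\al_i}$ are even integers, by $\mathfrak{sl}_2$-theory in $\g$. So a polynomial in $B_i^2$ acts as $s_i$ on $H$, and as conjugation by $n_i=(\sqrt{-1})^{\pi(B_i)}$ on $\overline\kk_0$. Now $n_i=\prod_{a\in O_i}(\sqrt{-1})^{B_a}$ is a monomial matrix whose nonzero entries are fourth roots of unity, so the $n_i$ generate a finite group. By Lemma~\ref{lem:dense}(1), the simple module $H$ is therefore not a constituent of the semisimple module $\overline\kk_0$. It follows that $\mathcal B$ contains $\End_\K(H)$, extended by zero on $\overline\kk$.

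Hence $\mathcal B$ contains each of $X_i,Y_i,Z_i$ separately, and so all the products $ZX\cdots XY$. As the $B_i$ generate $\kk$, it contains $\beta(B_l,b)\End_\K(H)$ for all $l\in I$ and $b\in\kk$. By invariance, these values of $\beta$ span all its values. Together with $\beta(B_l,B_l)\in\K^\times$, they thus span $\K+\K x+\K y$. So $\mathcal B$ contains $\End_\K(H)\otimes\F$, and Proposition~\ref{prop:free} applies. \qed

\begin{rem}
This argument uses the adjoint action and the additive map $\kk\to\widetilde\kk$, for which we have no quantum counterpart. Nor can the restriction on eigenvalues in Lemma~\ref{lem:reduce} suffice for every nonsymmetric $A$: in rank $2$ it leads to relations of the same form for $(a_{12},a_{21})=(-1,-3)$, which is of finite type, and for $(-1,-5)$, which is indefinite. We expect Theorem~\ref{thm:main} to hold for all symmetrizable $A$ when $q$ is transcendental.
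\end{rem}

\appendix

\section{Proofs of the criteria for largeness}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:free}}

A \emph{point} of size $m$ is a homomorphism $\F\to M_m(\K)$. No nonzero element of $\F$ vanishes at all points. We use Amitsur's theorem that the central quotient ring of the algebra of generic $m\times m$ matrices is a division algebra \cite[\S3.2]{Ro80}. Thus a nonzero element of this ring is invertible at a general point of size $m$.

Let $\varphi(r)=\bff\rho(r)\bv$ be a free coefficient of $R$. Consider the matrices $\Gamma=(\varphi(p'_kp_l))_{1\le k,l\le n}$, with $p_l,p_k'\in R$, which are invertible at some point. They exist for $n=1$, and always $n\le N$, since $\Gamma$ factors through $\F^N$. Fix one with $n$ maximal, and put $\Gamma(r)=(\varphi(p'_krp_l))$.

Let $r,r'\in R$, and border $\Gamma$ using $p_{n+1}=r$ and $p'_{n+1}=r'$. By maximality, the Schur complement
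\begin{equation}\label{eq:Schur}
\varphi(r'r)-\sum_{k,l}\varphi(r'p_l)\,(\Gamma^{-1})_{lk}\,\varphi(p'_kr)
\end{equation}
is not invertible at any point where $\Gamma$ is. By Amitsur's theorem it vanishes at all such points.

Suppose we have a surjection $\vartheta:\F\to M_m(\F)$ such that $\vartheta(\Gamma)$ is invertible. Composing $\vartheta$ with all points of $\F$, we see that \eqref{eq:Schur} vanishes under $\vartheta$. So $r\mapsto\vartheta(\Gamma)^{-1}\vartheta(\Gamma(r))$ is a homomorphism $R\to M_{nm}(\F)$. By \eqref{eq:free} we have $\Gamma(p_kr_zp'_l)=\Gamma\,zE_{kl}\,\Gamma$. Hence the image contains all $\vartheta(z)E_{kl}\vartheta(\Gamma)$, and the homomorphism is surjective.

It remains to construct $\vartheta$. By taking direct sums, we find points $(X,Y)$ of arbitrarily large size $m$ at which the value $\Gamma_0$ of $\Gamma$ is invertible. This condition is open and invariant under conjugation. So we may assume that $X$ is diagonal with distinct entries and that all entries of $Y$ are nonzero. Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard columns. For large $m$ there is a nonzero row $\mathbf c$ over $\K$ such that
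\[
\mathbf c\,\mathbf e_1=0,\qquad \mathbf c\,w\,\mathbf e_s=0,\qquad \mathbf c\,w\,(\Gamma_0^{-1})_{kl}\,w'\,\mathbf e_s=0,
\]
for $s=2,3$, all $m\times m$ blocks $(\Gamma_0^{-1})_{kl}$, and all words $w,w'$ in $X,Y$ of length at most $\deg\Gamma$. Indeed, the number of these conditions does not depend on $m$. Put
\[
\vartheta(x)=X,\qquad\vartheta(y)=Y+(x\,\mathbf e_2+y\,\mathbf e_3)\,\mathbf c .
\]
Then $\vartheta(\Gamma)=\Gamma_0+\Gamma_1$, where each block of $\Gamma_1$ is a linear combination of terms $w'(x\mathbf e_2+y\mathbf e_3)\mathbf c\,w$. Hence $\Gamma_1\Gamma_0^{-1}\Gamma_1=0$, and $\vartheta(\Gamma)$ is invertible. The image of $\vartheta$ contains the diagonal matrix units. It contains all matrix units, as the first row and the first column of $\vartheta(y)$ consist of nonzero scalars. The second and third rows then supply $x$ and $y$. So $\vartheta$ is surjective. \qed

\subsection{Proof of Proposition~\ref{prop:descent}}

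We use two facts about $\F$. Its finitely generated projective modules are free of unique rank \cite{Co06}; consequently, every automorphism of $M_N(\F)$ is the composite of an inner automorphism and an automorphism of $\F$. Moreover, an automorphism of $\F$ which induces the identity on $\K[x,y]$ is the identity \cite{ML70, Cz72}.

By induction we may take $n=1$. Write $\widehat R=R\oplus Rs$ with $s^2=1$, and let $\iota$ be the automorphism $r+r's\mapsto r-r's$.

Suppose first that some surjection $\pi:\widehat R\to M_N(\F)$ has a kernel which is not $\iota$-stable. For $r+r's\in\ker\pi$ we have $\pi(r-r's)=2\pi(r)$. So $\pi(R)$ contains the nonzero ideal $\pi(\iota(\ker\pi))$, and hence it contains $g\F E_{11}$ for some nonzero $g\in\F$. This gives a free coefficient of $R$, and $R$ is large by Proposition~\ref{prop:free}.

Suppose now that all such kernels are $\iota$-stable. By \eqref{eq:onto}, $\widehat R$ maps onto some $M_N(\K\langle x,y,z\rangle)$. For $c,c'\in\K$, the quotient of $\K\langle x,y,z\rangle$ by any one of $z$, $x-c$, $y-c'$ is isomorphic to $\F$. So the preimages in $\widehat R$ of these three ideals are $\iota$-stable. Setting $z=0$, we get a surjection $\pi:\widehat R\to M_N(\F)$ such that $\iota$ descends to $M_N(\F)$ and preserves the ideal generated by $x-c$ and $y-c'$, for all $c,c'$. By the two facts above, $\iota$ is conjugation by some $g\in GL_N(\F)$. As $g^2$ is central, we may assume $g^2=1$. Then $\pi(R)$ is the centralizer of $g$, that is, $\End_\F(P_+)\times\End_\F(P_-)$, where $P_\pm\subset\F^N$ are the eigenspaces of $g$. These are free and not both zero, so $R$ is large. \qed

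\begin{thebibliography}{dBHP06}

\bibitem[BaB10]{BaB10} P. Baseilhac and S. Belliard, \emph{Generalized $q$-Onsager algebras and boundary affine Toda field theories}, Lett. Math. Phys. {\bf 93} (2010).

\bibitem[Be89]{Be89} S. Berman, \emph{On generators and relations for certain involutory subalgebras of Kac-Moody Lie algebras}, Comm. Algebra {\bf 17} (1989).

\bibitem[CLW21]{CLW21} X. Chen, M. Lu and W. Wang, \emph{A Serre presentation for the $\imath${}quantum groups}, Transform. Groups {\bf 26} (2021).

\bibitem[CFW09]{CFW09} A.M. Cohen, B. Frenk and D.B. Wales, \emph{Brauer algebras of simply laced type}, Israel J. Math. {\bf 173} (2009).

\bibitem[Co06]{Co06} P.M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[Cz72]{Cz72} A.J. Czerniakiewicz, \emph{Automorphisms of a free associative algebra of rank $2$, I, II}, Trans. Amer. Math. Soc. {\bf 160} (1971) and {\bf 171} (1972).

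\bibitem[DKN06]{DKN06} T. Damour, A. Kleinschmidt and H. Nicolai, \emph{$K(E_{10})$, supergravity and fermions}, arXiv:hep-th/0606105.

\bibitem[dBHP06]{dBHP06} S. de Buyl, M. Henneaux and L. Paulot, \emph{Extended $E_8$ invariance of $11$-dimensional supergravity}, J. High Energy Phys. (2006).

\bibitem[HKL15]{HKL15} G. Hainke, R. K\"ohl and P. Levy, \emph{Generalized spin representations}, M\"unster J. Math. {\bf 8} (2015).

\bibitem[Hu24]{Hu24} H. Hu, \emph{On exterior powers of reflection representations}, Bull. Aust. Math. Soc. (2024).

\bibitem[IK05]{IK05} N.Z. Iorgov and A.U. Klimyk, \emph{Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q(\mathfrak{so}_n)$}, Int. J. Math. Math. Sci. (2005).

\bibitem[IT10]{IT10} T. Ito and P. Terwilliger, \emph{The augmented tridiagonal algebra}, Kyushu J. Math. {\bf 64} (2010).

\bibitem[JM87]{JM87} D. Johnson and J.J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Birkh\"auser, 1987.

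\bibitem[Kac90]{Kac90} V.G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KKLN22]{KKLN22} A. Kleinschmidt, R. K\"ohl, R. Lautenbacher and H. Nicolai, \emph{Representations of involutory subalgebras of affine Kac-Moody algebras}, arXiv:2102.00870.

\bibitem[KN13]{KN13} A. Kleinschmidt and H. Nicolai, \emph{On higher spin realizations of $K(E_{10})$}, arXiv:1307.0413.

\bibitem[Ko14]{Ko14} S. Kolb, \emph{Quantum symmetric Kac-Moody pairs}, Adv. Math. {\bf 267} (2014).

\bibitem[LK24]{LK24} R. Lautenbacher and R. K\"ohl, \emph{Higher spin representations of maximal compact subalgebras of simply-laced Kac-Moody-algebras}, arXiv:2409.07247.

\bibitem[Le99]{Le99} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra {\bf 220} (1999).

\bibitem[ML70]{ML70} L.G. Makar-Limanov, \emph{Automorphisms of a free algebra with two generators}, Funct. Anal. Appl. {\bf 4} (1970).

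\bibitem[MV00]{MV00} G.A. Margulis and \`E.B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory {\bf 10} (2000).

\bibitem[Re05]{Re05} M. Reeder, \emph{Level-two structure of simply-laced Coxeter groups}, J. Algebra {\bf 285} (2005).

\bibitem[Ro80]{Ro80} L.H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Sch61]{Sch61} M.P. Sch\"utzenberger, \emph{On the definition of a family of automata}, Information and Control {\bf 4} (1961).

\bibitem[St20]{St20} J.V. Stokman, \emph{Generalized Onsager algebras}, Algebr. Represent. Theory {\bf 23} (2020).

\bibitem[Wa23]{Wa23} W. Wang, \emph{Quantum symmetric pairs}, Proceedings of the ICM 2022, Vol. 4, EMS Press, 2023.

\bibitem[Wat21]{Wat21} H. Watanabe, \emph{Classical weight modules over $\imath${}quantum groups}, J. Algebra {\bf 578} (2021).

\bibitem[We20]{We20} H. Wenzl, \emph{Dualities for spin representations}, arXiv:2005.11299.

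\end{thebibliography}

\end{document}
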